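\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\NS}{\mathcal{NS}}
\newcommand{\B}{\mathcal B}
\newcommand{\ELW}{\mathcal{ELW}}
\newcommand{\MCG}{\operatorname{MCG}}

\begin{document}

\title{Bridges in the graphs of nonseparating curves:\\ short proofs for covers and boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rasmussen's theorem that the lifts of nonseparating curves to a nontrivial finite cover span a subgraph of the nonseparating curve graph which is quasiconvex, unbounded, and not coarsely dense. The proof bounds the distance between two curves by counting only those arcs of one which join opposite sides of the other. One surgery argument then gives both uniform hyperbolicity and quasiconvexity, with a quasiconvexity constant that is logarithmic in the degree instead of quadratic. The same tools shorten the proof of Hamenst\"adt's description of the Gromov boundary.
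\end{abstract}

\section{Introduction}

In this paper we give short proofs of the main theorems of Rasmussen's paper \cite{covers}. Throughout, $S$ is a connected orientable surface of finite positive genus, possibly with infinitely many punctures. As in \cite{covers}, the closed torus is excluded. The \textit{nonseparating curve graph} $\NS(S)$ has a vertex for each isotopy class of nonseparating simple closed curves. Adjacency means disjointness, except in genus one, where it means intersection number at most one. A \textit{lift} of a curve to a finite cover is a component of its preimage.

Our main goal is the following.

\begin{thm}[{\cite[Theorem 1.1]{covers}}]
\label{coverthm}
Let $\pi:\tilde S\to S$ be a cover of degree $k<\infty$, where both surfaces are as above. Let $Y\subset\NS(\tilde S)$ be the full subgraph on the lifts of nonseparating curves of $S$. Then:
\begin{enumerate}[(i)]
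\item $Y$ is $F(k)$-quasiconvex, where $F(k)=12\log_2k+F_0$ and $F_0$ is a universal constant;
\item $Y$ has infinite diameter;
\item if $k\geq2$, then no bounded neighborhood of $Y$ is all of $\NS(\tilde S)$.
\end{enumerate}
\end{thm}

The proof in \cite{covers} gives a quadratic function $F$. The other principal result there is a new proof of a theorem of Hamenst\"adt, which we recover as well.

\begin{thm}[Hamenst\"adt \cite{ham}; {\cite[Theorem 1.2, Corollary 1.3]{covers}}]
\label{boundarythm}
Suppose that $S$ has finite type. Let $\ELW(S)$ be the space of minimal laminations that fill a subsurface of full genus, with the coarse Hausdorff topology. There is an $\MCG(S)$-equivariant homeomorphism $\Theta:\ELW(S)\to\partial\NS(S)$. A sequence of vertices converges to $\Theta(L)$ exactly when it coarse Hausdorff converges to $L$.
\end{thm}

Both theorems rest on the fact that a nonseparating curve made of $m$ arcs of two curves $a$ and $b$ lies near a geodesic $[a,b]$. We prove this in Theorem \ref{mcorns}, with a bound of order $\log m$.

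\subsection{Relation to earlier work}

Bicorn curves were introduced by Przytycki--Sisto \cite{ps}, following the unicorn arcs of Hensel--Przytycki--Webb \cite{hpw}. The difficulty in using them in $\NS(S)$ is that surgery can produce separating curves. Rasmussen overcomes it with three separate case analyses. Two are in \cite{unif}, and show that nonseparating bicorns form coarsely connected sets and thin triangles. The third, in \cite[Section 3]{covers}, treats curves with more corners by induction on their number.

We replace all three by Proposition \ref{surgery}. Call an arc a \textit{bridge} over a curve if it joins the two sides of the curve. Surgery along a bridge never produces a separating curve, and we perform no other surgery there. The new point is that when few bridges remain the two curves are already close, however often they intersect (Lemma \ref{fewbridges}). The ingredients of that lemma have precedents. Arcs joining opposite sides, and pushing a curve across the arcs on one side, occur within the case analyses of \cite{unif,covers}. One-sided surgery of homologous multicurves appears in work of Irmer \cite{irmer}. The halving step is Hempel's \cite{hempel}.

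Parts (ii) and (iii) of Theorem \ref{coverthm} come directly from the limiting argument of Kobayashi \cite{kob} and Luo (see \cite[Section 4.3]{mm}), with the same lifted pseudo-Anosov for (ii) as in \cite{covers}. They need neither the Gromov boundary nor bicorns with laminations. For Theorem \ref{boundarythm} we keep the outline of Pho-on \cite{pho} and Rasmussen, but dispense with infinite bicorn paths and with the study of separating bicorns.

No result of \cite{unif} or \cite{covers} is assumed, not even hyperbolicity. We quote only the guessing geodesics criterion and classical facts about surfaces and laminations.

\subsection{Organization}

Section \ref{background} fixes conventions and states the quoted results. Sections \ref{bridgesec} and \ref{cornsec} contain the surgery arguments, and Section \ref{coversec} completes the proof of Theorem \ref{coverthm}. Sections \ref{mapsec} and \ref{surjsec} concern only Theorem \ref{boundarythm}.

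\section{Background}
\label{background}

\subsection{Hyperbolic metric spaces}

Graphs carry the path metric $d$ with edges of length one, and $[x,y]$ denotes any geodesic from $x$ to $y$. A graph is \textit{$C$-hyperbolic} if each side of each geodesic triangle lies within $C$ of the other two. A subgraph is \textit{$F$-quasiconvex} if all geodesics between its vertices stay within $F$ of it. The Gromov product $(x\cdot y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$ is at most $d(o,[x,y])$. A sequence $x_n$ \textit{converges at infinity} if $(x_n\cdot x_m)_o\to\infty$ as $n,m\to\infty$.

We use the criterion of Masur--Schleimer \cite{ms} in Bowditch's form.

\begin{thm}[{\cite[Proposition 3.1]{bow}}]
\label{guess}
For each $h\geq0$ there is $h'$ with the following property. Let $G$ be a connected graph with a connected subgraph $\mathcal L(x,y)\ni x,y$ assigned to each pair of vertices. Suppose that $\mathcal L(x,y)$ has diameter at most $h$ in $G$ when $d(x,y)\leq1$, and that $\mathcal L(x,y)$ lies within $h$ of $\mathcal L(x,z)\cup\mathcal L(z,y)$ for all $x,y,z$. Then $G$ is $h'$-hyperbolic, and $\mathcal L(x,y)$ is at Hausdorff distance at most $h'$ from every $[x,y]$.
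\end{thm}

\subsection{Surfaces, curves, and arcs}

Fix a complete hyperbolic metric on $S$, of finite area if $S$ has finite type, and pull it back to covers. A \textit{curve} is a simple closed piecewise geodesic curve. Thus two curves meet in finitely many points and arcs; we do not require them to be transverse. Distances between nonseparating curves are those between their isotopy classes. A \textit{vertex} of $\NS(S)$ is always represented by its closed geodesic. To \textit{cross} means to meet transversely.

Let $\overline S$ be the closed surface obtained by filling in the ends of $S$. A curve $c$ is nonseparating if and only if its class $[c]\in H_1(\overline S;\Z/2)$ is nonzero. If the intersection number $i(a,b)$ equals one, then $a$ and $b$ are nonseparating and $d(a,b)\leq2$. Indeed, they lie in a one-holed torus, whose complement contains a nonseparating curve unless $S$ has genus one.

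\subsection{Bicorns}

A \textit{bicorn} between curves $a$ and $b$ is a curve formed by an arc of $a$ and an arc of $b$ which meet only at their endpoints, its \textit{corners}. We also count $a$ and $b$ as bicorns. For vertices $a,b$, let $\B(a,b)$ be the set of nonseparating bicorns between them.

Let each of $A$ and $B$ be a finite set of pairwise disjoint vertices. A curve $c$ is an \textit{$m$-corn} between $A$ and $B$ if there is a set $P$ of $m$ points of $c$ such that each component of $c\setminus P$ lies in a member of $A\cup B$. Since $P$ may be enlarged, this includes curves with fewer than $m$ corners.

\subsection{Laminations}

Laminations are compact and geodesic; see \cite{ceg,cb,flp} for the facts below. A lamination is \textit{minimal} if all its leaves are dense in it. A minimal lamination other than a closed geodesic has no isolated leaves and fills an essential subsurface of finite type. It belongs to $\ELW(S)$ if that subsurface has the same genus as $S$. Equivalently, $\ELW(S)$ consists of the minimal laminations that cross every vertex of $\NS(S)$.

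A sequence of laminations $x_n$ (for instance, of vertices) \textit{approaches} $L$ if every compact leaf segment of $L$ is a $C^1$ limit of leaf segments of the $x_n$. When $L$ is minimal, it suffices that one tangent line of $L$ be a limit of tangent lines of the $x_n$, because the corresponding leaf is dense.

\begin{fact}[Thurston]
\label{thurston}
Let $W\subset S$ be an essential subsurface of finite type and positive genus. Then $W$ admits pseudo-Anosov maps. The attracting lamination of such a map $\varphi$ is minimal and fills $W$, and the geodesic representatives of $\varphi^n(c)$ approach it for every essential nonperipheral curve $c\subset W$. Attracting laminations, with their transverse measures, are dense in the space of measured laminations of $W$.
\end{fact}

The rest of this section is used only for Theorem \ref{boundarythm}.

\begin{fact}
\label{lamfacts}
Suppose that $S$ has finite type.
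\begin{enumerate}[(a)]
\item The laminations form a compact space in the Hausdorff metric, on which $\MCG(S)$ acts by homeomorphisms. Hausdorff convergence implies Hausdorff convergence of the sets of tangent lines.
\item A lamination consists of finitely many disjoint minimal sublaminations and finitely many other leaves, each end of which spirals onto a minimal sublamination.
\item A minimal lamination $L$ has a transverse measure of full support, without atoms unless $L$ is a closed geodesic. Closed geodesics minimize this measure in their homotopy classes.
\item Every simple closed geodesic that passes sufficiently near a given minimal lamination meets it.
\end{enumerate}
\end{fact}

By (a), in finite type $x_n$ approaches $L$ exactly when every Hausdorff limit of a subsequence contains $L$. This is \textit{coarse Hausdorff convergence}. The closed sets of the \textit{coarse Hausdorff topology} on $\ELW(S)$ are the sets closed under such limits.

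\section{Curves with few bridges are close}
\label{bridgesec}

\begin{defn}
Let $c$ and $x$ be curves. A \textit{bridge of $c$ over $x$} is a component of $c\setminus x$ which is an open arc whose ends arrive at $x$ from opposite sides.
\end{defn}

\begin{lem}
\label{onebridge}
Let $\eta$ be a bridge over $x$ with distinct endpoints, and let $\xi$ be either arc of $x$ joining them. Then $\eta\cup\xi$ is a nonseparating curve at distance at most $2$ from $x$.
\end{lem}

\begin{proof}
A nearby parallel copy of $x$ misses $\xi$ and crosses $\eta$ exactly once.
\end{proof}

For $n\geq1$ set $D(n)=3+3\log_2n$.

\begin{lem}
\label{fewbridges}
Let $c$ and $x$ be nonseparating curves and $n\geq1$ an integer. If $c$ has at most $n$ bridges over $x$, then $d(c,x)\leq D(n)$. In particular this bound holds if $i(c,x)\leq n$, and $\NS(S)$ is connected.
\end{lem}

\begin{proof}
Cut $S$ along $x$ and let $x^+$ be one of the two resulting boundary circles. Let $N$ be a thin regular neighborhood of the union of $x^+$ with all arcs of $c\setminus x$ that have both ends on $x^+$. The curves of $\partial N\setminus x^+$ are disjoint from $x$. Together they meet each bridge once, and they meet $c$ nowhere else. Their homology classes sum to $[x]\neq0$. So one of them, $e$, is nonseparating, and
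\[d(x,e)\leq1,\qquad |c\cap e|\leq n.\]

We now induct on $n$. If $|c\cap e|\leq1$ then $d(c,x)\leq3$, which settles the case $n=1$. Suppose that $2\leq|c\cap e|\leq n$. If $c$ has no bridge over $e$, the case $n=1$ gives $d(c,x)\leq4\leq D(n)$. Otherwise let $\eta$ be such a bridge. Its endpoints are distinct, and one of the two arcs $\xi$ of $e$ joining them has at most $(n-2)/2$ points of $c$ in its interior. Put $x'=\eta\cup\xi$. Then $c\cap x'$, and hence $c\setminus x'$, has at most $n/2$ components. By Lemma \ref{onebridge} and induction,
\[d(c,x)\leq d(c,x')+d(x',e)+d(e,x)\leq D(\lfloor n/2\rfloor)+3\leq D(n).\qedhere\]
\end{proof}

\section{Nonseparating $m$-corns are close to geodesics}
\label{cornsec}

\begin{prop}
\label{surgery}
Let $a$ and $c$ be nonseparating curves and let $P$ be a set of $m\geq1$ points of $c$. Call a curve \emph{admissible} if it is $a$, or if it is a nonseparating bicorn $\alpha\cup\gamma$ with arcs $\alpha\subset a$ and $\gamma\subset c$ such that the interior of $\gamma$ misses $P$. Then every admissible curve $x_0$ begins a sequence $x_0,\ldots,x_r$ of admissible curves with
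\[d(x_j,x_{j+1})\leq2\qquad\text{and}\qquad d(x_r,c)\leq D(m).\]
\end{prop}

\begin{proof}
Let $x$ be the last curve constructed. If $c$ has at most $m$ bridges over $x$, we stop and apply Lemma \ref{fewbridges}. Otherwise some bridge $\eta$ misses $P$. Its endpoints are distinct, since $c\setminus x$ is disconnected.

If $x=a$, let $\alpha'$ be either arc of $a$ joining these endpoints. If $x=\alpha\cup\gamma$, they lie on $\alpha$, since $c$ cannot leave $x$ at an interior point of $\gamma$. They are not the two corners, for then $c=\gamma\cup\eta$ and $c\setminus x$ would be connected. So they bound a proper subarc $\alpha'$ of $\alpha$.

By Lemma \ref{onebridge}, the curve $\alpha'\cup\eta$ is admissible and within $2$ of $x$. Take it as the next term. The arcs in $a$ strictly decrease, and each new endpoint is one of the finitely many points at which $c$ leaves $a$. Hence the process stops.
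\end{proof}

We apply this three times, marking one, two, and then $m$ points.

\begin{cor}
\label{bicorns}
There is a universal constant $C$ such that $\NS(S)$ is $C$-hyperbolic and the following hold for all vertices $a,b$.
\begin{enumerate}[(a)]
\item Each $x\in\B(a,b)$ is joined to $b$ by a sequence in $\B(a,b)$ with steps of length at most $3$.
\item $\B(a,b)$ is at Hausdorff distance at most $C$ from every $[a,b]$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a) we may assume $x\neq b$. Apply Proposition \ref{surgery} with $c=b$ and $x_0=x$, letting $P$ be one corner of $x$ (any point of $b$ if $x=a$). Then append $b$, noting that $D(1)=3$.

Next let $z$ be any vertex and let $c\in\B(a,b)\setminus\{a,b\}$. Apply Proposition \ref{surgery} to $z$ and $c$, with $P$ the two corners of $c$. Every admissible curve lies in $\B(a,z)\cup\B(z,b)$, so $c$ is within $D(2)=6$ of this set.

Finally, if $d(a,b)\leq1$ then $a$ and $b$ coincide or meet at most once, so $\B(a,b)=\{a,b\}$. Let $\mathcal L(a,b)$ be the full subgraph on the vertices within $1$ of $\B(a,b)$. It is connected by (a), and Theorem \ref{guess} applies with $h=8$.
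\end{proof}

\begin{thm}
\label{mcorns}
Let each of $A$ and $B$ be a finite set of pairwise disjoint vertices, and let $a\in A$ and $b\in B$. For $m\geq2$, the set of nonseparating $m$-corns between $A$ and $B$ is at Hausdorff distance at most
\[E(m)=D(m)+2C+1\]
from every $[a,b]$.
\end{thm}

\begin{proof}
Let $c$ be a nonseparating $m$-corn, with $P$ as in the definition. By Proposition \ref{surgery}, $c$ is within $D(m)$ of $\B(a,y)$ for some $y\in A\cup B$, and hence within $D(m)+C$ of $[a,y]$. Since $y$ is within $1$ of $a$ or of $b$, the geodesic $[a,y]$ lies within $C+1$ of $[a,b]$. Conversely, $[a,b]$ lies within $C$ of $\B(a,b)$, which consists of $m$-corns.
\end{proof}

\section{Finite covers}
\label{coversec}

In this section we prove Theorem \ref{coverthm}. First note that a lift $\tilde x$ of a nonseparating curve $x$ is nonseparating. Indeed, if $y$ crosses $x$ exactly once, then $\pi^{-1}(y)$ crosses $\tilde x$, and always in the same direction.

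\begin{proof}[Proof of Theorem \ref{coverthm}(i)]
Let $\tilde a$ and $\tilde b$ be lifts of vertices $a$ and $b$. By Corollary \ref{bicorns} there is a sequence $a=x_0,\ldots,x_r=b$ in $\B(a,b)$, with $r\geq1$ and steps of length at most $3$. Choose lifts $\tilde x_j$ with $\tilde x_0=\tilde a$ and $\tilde x_r=\tilde b$.

Lifts of equal or adjacent vertices have intersection number at most $k$. So $d(\tilde x_j,\tilde x_{j+1})\leq3D(k)$ by Lemma \ref{fewbridges}. Each $\tilde x_j$ is a $2k$-corn between $\pi^{-1}(a)$ and $\pi^{-1}(b)$, so by Theorem \ref{mcorns} it is within $E(2k)$ of a point $p_j\in[\tilde a,\tilde b]$. Take $p_0=\tilde a$ and $p_r=\tilde b$. Every point of $[\tilde a,\tilde b]$ lies between some $p_j$ and $p_{j+1}$, and these are at most $2E(2k)+3D(k)$ apart. Its distance to $Y$ is therefore at most
\[2E(2k)+2D(k)=12\log_2k+4C+20.\qedhere\]
\end{proof}

The other two parts use the Kobayashi--Luo argument, in a form valid for surfaces of infinite type.

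\begin{lem}
\label{luo}
Let $L\in\ELW(S)$, and let $x_n$ and $y_n$ be vertices.
\begin{enumerate}[(a)]
\item If $y_n$ does not approach $L$, then along a subsequence the $y_n$ contain segments converging to a geodesic arc whose interior crosses $L$.
\item If $x_n$ approaches $L$ and $d(x_n,y_n)$ is bounded, then $y_n$ approaches $L$.
\item If $x_n$ approaches $L$, then $d(o,x_n)\to\infty$ for every vertex $o$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Pass to a subsequence whose tangent lines stay away from some tangent line of $L$. Each $y_n$ meets $L$ at a point $p_n$. As $L$ is compact, we may assume that the tangent lines of $y_n$ at $p_n$ converge. By minimality the limit is not tangent to $L$.

(b) By induction it suffices to treat $d(x_n,y_n)\leq1$. Suppose that $y_n$ does not approach $L$. The arc given by (a) crosses $L$ at two distinct interior points, since $L$ has no isolated leaves. Then $y_n$ crosses $x_n$ at least twice for some large $n$, a contradiction.

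(c) Otherwise, (b) applied to a subsequence would show that the constant sequence $o$ approaches $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coverthm}(ii)]
Take a compact connected subsurface $K\subset\tilde S$ of full genus, and an essential subsurface $V\supset\pi(K)$ of finite type and positive genus. The component $W$ of $\pi^{-1}(V)$ containing $K$ has full genus. Let $\varphi$ be a pseudo-Anosov map of $V$. Since $V$ has finitely many covers of each degree, some power of $\varphi$ lifts to a pseudo-Anosov map $\tilde\varphi$ of $W$. Let $\tilde c\subset W$ be a lift of a nonseparating curve of $V$. The vertices $\tilde\varphi^n(\tilde c)$ lie in $Y$, and they form an unbounded set by Fact \ref{thurston} and Lemma \ref{luo}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{coverthm}(iii)]
First, some vertex of $\NS(S)$ has at least two lifts. Let $a$ and $b$ be curves crossing once, at $p$, and consider their monodromy on $\pi^{-1}(p)$. If $a$ does not act transitively, it has at least two lifts. If it does, then $a^jb$ fixes a point for some $j$, and so does not act transitively, as $k\geq2$. The loop $a^jb$ is homotopic to a nonseparating curve, namely the image of $b$ under a power of the Dehn twist about $a$.

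Let $u$ and $u'$ be distinct lifts of one vertex. They are disjoint and not isotopic, so some simple closed geodesic $v$ crosses $u'$ and misses $u$. Thus $u\cup v$ is a lamination whose projection crosses itself. Choose an essential subsurface $W\subset\tilde S$ of finite type and full genus in which $u$ and $v$ are nonperipheral. By Fact \ref{thurston}, some pseudo-Anosov map $\psi$ of $W$ has attracting lamination $L\in\ELW(\tilde S)$ so close in measure to $u+v$ that $\pi(L)$ also crosses itself.

For a nonseparating curve $c$ of $W$, the vertices $\psi^n(c)$ approach $L$. Suppose they were at bounded distance from vertices $y_n\in Y$. By Lemma \ref{luo}(b), $y_n$ would approach $L$, so $\pi(y_n)$ would cross itself for large $n$. But $\pi(y_n)$ is a simple closed geodesic.
\end{proof}

This completes the proof of Theorem \ref{coverthm}.

\section{The map from $\ELW(S)$ to $\partial\NS(S)$}
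\label{mapsec}

From now on $S$ has finite type and $o$ is a fixed vertex. A \textit{transversal} to a minimal lamination $L$ is an embedded geodesic arc $\tau$ which crosses $L$ and has endpoints outside $L$. A \textit{return loop} of $\tau$ is a leaf segment between consecutive visits to $\tau$, closed up along $\tau$. Since crossings persist under perturbation, each return loop $c$ has the following property.
\begin{itemize}
\item[$(*)$] Suppose that the vertices $x_n$ approach $L$. If $n$ is large and the vertex $y$ contains an arc sufficiently close to $\tau$, then $c$ is isotopic to a bicorn between $x_n$ and $y$.
\end{itemize}

Call $L$ \textit{null} if it has a neighborhood in which every loop is zero in $H_1(\overline S;\Z/2)$. Part (b) below is a version of \cite[Lemma 5.1]{covers}.

\begin{lem}
\label{null}
\begin{enumerate}[(a)]
\item Given finitely many disjoint null minimal laminations, some vertex is disjoint from all of them. In particular, no element of $\ELW(S)$ is null.
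\item If a minimal lamination $L$ is not null, then every transversal $\tau$ has a nonseparating return loop.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose the neighborhoods to be disjoint compact subsurfaces. They are planar with separating boundary curves, so their complement contains a nonseparating curve. Its geodesic representative crosses none of the laminations by Fact \ref{lamfacts}(c), and it is not one of them because they are null.

(b) By minimality and compactness, $\tau$ cuts $L$ into compact segments that form finitely many parallel families. Hence $L$ has a neighborhood consisting of a disk around $\tau$ and finitely many bands. Return loops generate its first homology, so one of them is nonzero in $H_1(\overline S;\Z/2)$.
\end{proof}

\begin{lem}
\label{map}
Each $L\in\ELW(S)$ is approached by a sequence of vertices, and all such sequences converge to the same point $\Theta(L)\in\partial\NS(S)$.
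\end{lem}

\begin{proof}
Choose transversals $\tau_j\subset o$ shrinking to a point, and let $c_j$ be the vertex given by a nonseparating return loop of $\tau_j$. For a transverse measure $\mu$ as in Fact \ref{lamfacts}(c), we have $\mu(c_j)\leq\mu(\tau_j)\to0$. Therefore $c_j$ approaches $L$, since the arc in Lemma \ref{luo}(a) would otherwise bound $\mu(c_j)$ away from zero along a subsequence. In particular $d(o,c_j)\to\infty$.

Let $x_n$ be any sequence of vertices approaching $L$, and fix $j$. By $(*)$ and Corollary \ref{bicorns}, $[o,x_n]$ passes within $C$ of $c_j$ for all large $n$. Thus $(x_n\cdot x_m)_o\geq d(o,c_j)-2C$ for all large $n,m$, and $x_n$ converges at infinity. Interleaving two sequences shows that the limit depends only on $L$.
\end{proof}

\begin{lem}
\label{injective}
Distinct $L,L'\in\ELW(S)$ cross each other, and $\Theta(L)\neq\Theta(L')$.
\end{lem}

\begin{proof}
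If they did not cross, they would be disjoint by minimality. A nonseparating return loop of a short transversal to $L$ would then miss $L'$, so its geodesic representative would not cross $L'$. This is impossible.

So some leaf of $L'$ contains a transversal to $L$. Let $c$ be a nonseparating return loop of it, and let vertices $x_n$ and $y_n$ approach $L$ and $L'$. By $(*)$ and Corollary \ref{bicorns}, $(x_n\cdot y_n)_o\leq d(o,c)+C$ for large $n$.
\end{proof}

\section{Surjectivity}
\label{surjsec}

\begin{lem}
\label{surjective}
A sequence of vertices $x_n$ which converges at infinity has a subsequence approaching an element of $\ELW(S)$.
\end{lem}

\begin{proof}
Pass to a subsequence with Hausdorff limit $M$, and let $L_1,\ldots,L_t$ be the minimal sublaminations of $M$. The sequence approaches each of them. Suppose that none lies in $\ELW(S)$. By Fact \ref{lamfacts}(d), and since $d(o,x_n)\to\infty$, the vertex $x_n$ crosses every $L_i$ once $n$ is large. Fix such an $n$.

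For all sufficiently large $m$ we will find a nonseparating $2t$-corn between $x_n$ and $x_m$ in a bounded subset of $\NS(S)$ that is independent of $n$ and $m$. By Theorem \ref{mcorns}, this contradicts $(x_n\cdot x_m)_o\to\infty$.

\medskip\noindent\textbf{Case (i): some $L_i$ is not null.}
Since $L_i\notin\ELW(S)$, some vertex $e$ is disjoint from or equal to $L_i$. Take a short transversal to $L_i$ in $x_n$. It has a nonseparating return loop $c$, which is disjoint from or equal to $e$. By $(*)$, $c$ is isotopic to a bicorn between $x_n$ and $x_m$ for large $m$.

\medskip\noindent\textbf{Case (ii): every $L_i$ is null.}
By Lemma \ref{null}, some vertex $e$ misses all the $L_i$. By Fact \ref{lamfacts}(b), the number $N=|e\cap M|$ is finite. Choose disjoint transversals $\tau_i\subset x_n$ to the $L_i$ which miss $e$, and let $T$ be their union. Every half-leaf of $M$ crosses the interior of $T$, and by compactness it does so within a uniformly bounded length. For large $m$, therefore, $T$ cuts $x_m$ into arcs of uniformly bounded length. As $m\to\infty$ these arcs become uniformly $C^1$ close to leaf segments of $M$, so eventually each meets $e$ at most $N$ times.

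Regard these arcs as the edges of a graph with vertices $\tau_1,\ldots,\tau_t$. All degrees are even, so the edges can be partitioned into embedded cycles. Closing up each cycle along the $\tau_i$ gives a $2t$-corn between $x_n$ and $x_m$ that meets $e$ at most $tN$ times. The homology classes of these curves sum to $[x_m]\neq0$. One of them is thus nonseparating, and it lies within $D(tN+1)$ of $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundarythm}]
Lemmas \ref{map}, \ref{injective} and \ref{surjective} show that $\Theta$ is a bijection, and its definition makes it equivariant. If vertices $x_n$ converge to $\Theta(L)$, then every subsequence has a further subsequence approaching an element of $\ELW(S)$, which must be $L$ by injectivity. Together with Lemma \ref{map}, this shows that $x_n\to\Theta(L)$ if and only if $x_n$ approaches $L$.

It remains to show, for $L_n,L\in\ELW(S)$, that $\Theta(L_n)\to\Theta(L)$ if and only if $L_n$ approaches $L$. By Lemma \ref{map}, choose vertices $x_n$ such that $(x_n\cdot\Theta(L_n))_o\geq n$ and $L_n$ lies in the $1/n$-neighborhood of $x_n$ in $S$. Then $\Theta(L_n)\to\Theta(L)$ if and only if $x_n\to\Theta(L)$, that is, if and only if $x_n$ approaches $L$.

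If $L_n$ approaches $L$, then so does $x_n$. Conversely, suppose that $x_n$ approaches $L$, and let $M$ be the Hausdorff limit of a subsequence of $L_n$. Along a further subsequence, $x_n$ converges to a lamination containing both $M$ and $L$. Each $L_n$ meets $L$ by Lemma \ref{injective}, so $M$ meets $L$. Hence $M$ contains a leaf of $L$, and $L\subset M$ by minimality. Thus $L_n$ approaches $L$.
\end{proof}

\end{document}
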